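# λ-Distributive Aronszajn Trees on λ⁺

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that if $\lambda$ is singular, $2^\lambda=\lambda^+$ and there is a $\lambda^+$-Aronszajn tree, then there is a normal $\lambda$-distributive $\lambda^+$-Aronszajn tree. This settles a folklore conjecture recorded by Brodsky and Rinot, with GCH weakened to a single instance.

**Introduction** Forcing with a normal Souslin tree on $\lambda^+$ adds no $\lambda$-sequences, while forcing with a normal special tree collapses $\lambda^+$. The normal Aronszajn trees which share the first behaviour are called $\lambda$-distributive. For singular $\lambda$, such trees have so far been constructed from square principles. Jensen [J] obtained a Souslin tree from GCH and $\square_\lambda$. Ben-David and Shelah [BdSh] obtained a $\lambda$-distributive tree from $\square^*_\lambda$, for $\lambda$ a strong limit with $2^\lambda=\lambda^+$. Brodsky and Rinot [BR1] removed the strong limit assumption from that theorem, and reached the same conclusion from GCH and $\square(\lambda^+,{<}\lambda)$.

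Conjecture 3 of [BR1] asserts that, under GCH, the existence of any $\lambda^+$-Aronszajn tree is enough. By [T], this amounts to a square sequence with neither of the two restrictions used before: there may be $\lambda$ clubs at a level, and their order types are not bounded. The hypothesis cannot be weakened further, and it is not automatic, since the tree property can hold at the successor of a singular cardinal [MgSh].

We prove the conjecture (Corollary 5 below). First we build the tree from an arbitrary Aronszajn tree and a prediction principle (Theorem 2). Then we show that the principle follows from $2^\lambda=\lambda^+$ alone (Theorems 3 and 4).

The method comes from Kojman and Shelah [KjSh]. They guess at the non-accumulation points of a club instead of at its supremum. They obtain the guessing clubs by correcting a candidate system repeatedly against its counterexamples, and a descending sequence of ordinals shows that the corrections eventually capture any prescribed point. Their corrections are controlled by a non-reflecting stationary set, which we do not have. We run the corrections for $\theta^+$ steps and look only at the first $\theta$ points of the resulting club. These points have small cofinality, and the descent captures all of them at once. This gives coherent clubs at some ordinals only. The given Aronszajn tree carries the construction through all the others.

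Several other ingredients are borrowed. Replacing $\eta$ by $\sup(E\cap\eta)$ is the basic operation of Shelah's club guessing [Sh-g]. The proof of Theorem 4 adapts his argument in [Sh 922]. The use of short clubs and wide splitting to prevent long branches goes back to [BdSh], and we describe branches along clubs in the manner of [BR2].

**1. Notation:** (1) $\kappa$ is a regular uncountable cardinal, and $H(\kappa)$ is the family of sets of hereditary cardinality less than $\kappa$. For a set of ordinals $x$, let $\lim x=\{\alpha>0:\sup(x\cap\alpha)=\alpha\}$ and $\operatorname{acc}x=x\cap\lim x$.

(2) A *ladder* is a nonempty bounded set $x\subseteq\kappa$ which has no last element and is closed below its supremum. So $\lim x=\operatorname{acc}x\cup\{\sup x\}$. When the ladder $x$ is understood and $\gamma\in x$, the next element of $x$ is denoted by $\gamma'$. A *plan* is a function from a ladder into $H(\kappa)$.

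(3) A ladder $x$ is *listed* by $\langle\mathcal X_\alpha:\alpha<\kappa\rangle$ if $x\cap\alpha\in\mathcal X_\alpha$ for every $\alpha\in\lim x$. A plan $p$ is *listed* by $\langle\mathcal P_\alpha:\alpha<\kappa\rangle$ if $p\restriction\alpha\in\mathcal P_\alpha$ for every $\alpha\in\lim(\operatorname{dom}p)$.

(4) $T_\alpha$ is level $\alpha$ of the tree $T$, and $T(\alpha)=\bigcup_{\beta<\alpha}T_\beta$. A tree is *normal* if every node has extensions in all higher levels. It is *$\chi$-complete* if every chain of size less than $\chi$ has an upper bound. A subset is *dense* if it contains an extension of every node, and *open* if it is closed upwards. The tree is *$\theta$-distributive* if every intersection of $\theta$ dense open sets is dense.

**2. Theorem** Suppose that

(a) $T$ is a $\kappa$-Aronszajn tree;

(b) $\chi<\kappa$ is an infinite regular cardinal, $\nu^{<\chi}<\kappa$ for all $\nu<\kappa$, and $\diamondsuit(S)$ holds for $S=\{\alpha<\kappa:\operatorname{cf}\alpha\ge\chi\}$;

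(c) $\Theta$ is a set of infinite regular cardinals $\theta$ with $\theta^+<\kappa$, and $\overline{\mathcal P}=\langle\mathcal P_\alpha:\alpha<\kappa\rangle$, where $\mathcal P_\alpha$ is a set of fewer than $\kappa$ plans whose domains have supremum $\alpha$;

(d) for every $\theta\in\Theta$, every $F:\kappa\to H(\kappa)$ and every club $E\subseteq\kappa$, there is a plan $p$ listed by $\overline{\mathcal P}$ such that $\operatorname{dom}p\subseteq E$, $\operatorname{otp}(\operatorname{dom}p)=\theta$, and $p(\gamma)=F(\gamma)$ for $\theta$ many $\gamma\in\operatorname{dom}p$.

*Then* there is a normal $\chi$-complete $\kappa$-Aronszajn tree $U$ which is $\theta$-distributive for every $\theta\in\Theta$, and into which $T$ embeds.

**Discussion:** The value $p(\gamma)$ is an instruction for crossing the interval from $\gamma$ to $\gamma'$. Condition (d) says that any system of instructions is obeyed $\theta$ times by some listed plan. It does not require a plan at every level. There are two main ways for a branch of $U$ to acquire a limit. It may end by copying a branch of $T$, which gives normality. Or it may obey a plan, which gives distributivity. Long branches of the first kind are excluded by $T$, and those of the second kind by the diamond.

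**Proof:** Assume that the underlying set of $T$ is $\kappa$. For $t\in T_\beta$, let $\hat t:\beta\to\kappa$ send $\xi$ to the predecessor of $t$ in $T_\xi$. Fix $t_\beta\in T_\beta$ for each $\beta<\kappa$. If $y$ is a function with domain $\gamma\le\beta$, put
$$y*\beta=y\cup\bigl(\hat t_\beta\restriction[\gamma,\beta)\bigr).$$
By (b), fix functions $d_\alpha:\alpha\to\kappa$ for $\alpha\in S$ such that, for every $f:\kappa\to\kappa$, the set $\{\alpha\in S:f\restriction\alpha=d_\alpha\}$ is stationary.

The members of $U_\alpha$ will be functions from $\alpha$ to $\kappa$, and the order will be inclusion. Put $U_0=\{\emptyset\}$ and
$$U_{\xi+1}=\{y^\frown\langle i\rangle: y\in U_\xi,\ i<\xi\text{ or }i\in T_\xi\}.$$

Let $\alpha$ be a limit ordinal, and suppose $U(\alpha)$ is defined. Given a plan $p$ whose domain $x$ has supremum $\alpha$, and given $y\in U_{\min x}$, define an increasing sequence of functions $y_\gamma:\gamma\to\kappa$, for $\gamma\in x$, as follows.

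- $y_{\min x}=y$, and at points of $\operatorname{acc}x$ we take unions.
- If $p(\gamma)$ is a function defined at $y_\gamma$, and $z=p(\gamma)(y_\gamma)$ is a member of $U(\gamma')$ extending $y_\gamma$, then $y_{\gamma'}=z*\gamma'$. Otherwise $y_{\gamma'}=y_\gamma*\gamma'$.

Let $b(y,p)=\bigcup_{\gamma\in x}y_\gamma$. We do not assert that these functions belong to $U$. The definition gives
$$y_\beta=b(y,p\restriction\beta)\quad\text{for all }\beta\in\operatorname{acc}x.\tag{$*$}$$

Now let $U_\alpha$ consist of the functions $u:\alpha\to\kappa$ such that $u\restriction\xi\in U_\xi$ for all $\xi<\alpha$, and at least one of the following holds:

(i) $\operatorname{cf}\alpha<\chi$;

(ii) for some $t\in T_\alpha$ and $\gamma<\alpha$, the functions $u$ and $\hat t$ agree on $[\gamma,\alpha)$;

(iii) $\alpha\in S$, $u\ne d_\alpha$, and $u=b(y,p)$ for some $p\in\mathcal P_\alpha$ and some $y\in U_{\min(\operatorname{dom}p)}$.

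Put $U=\bigcup_{\alpha<\kappa}U_\alpha$. The three clauses contribute at most $|U(\alpha)|^{<\chi}$, $|U(\alpha)|\cdot|T_\alpha|$ and $|U(\alpha)|\cdot|\mathcal P_\alpha|$ nodes, respectively. So by induction all levels have size less than $\kappa$. By (i), $U$ is $\chi$-complete.

**2.1 Fact** If $y\in U_\gamma$, $\gamma\le\beta<\kappa$ and $t\in T_\beta$, then $y\cup(\hat t\restriction[\gamma,\beta))\in U_\beta$.

This is proved by induction on $\beta$. The restrictions of this function to ordinals in $[\gamma,\beta)$ have the same form, with $t$ replaced by a predecessor. At a successor step we use that every member of $T_\xi$ is an allowed value at $\xi$. At a limit step we use (ii). ⊣ 2.1

In particular $y*\beta\in U_\beta$ whenever $y\in U(\beta+1)$. So $U$ is normal and has height $\kappa$. Also, $t\mapsto\hat t^{\,\frown}\langle t\rangle$ is an order embedding of $T$ into $U$.

**2.2 Claim** $U$ has no chain of size $\kappa$.

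**Proof:** Such a chain yields $f:\kappa\to\kappa$ with $f\restriction\alpha\in U_\alpha$ for all $\alpha$. For stationarily many $\alpha\in S$ we have $f\restriction\alpha=d_\alpha$. For each of these, $f\restriction\alpha$ entered $U_\alpha$ by (ii). By Fodor's lemma, one ordinal $\gamma$ serves in (ii) for unboundedly many $\alpha$. Hence $f(\xi)\in T_\xi$ for all $\xi\ge\gamma$, and any two of these nodes lie below a common node of $T$. So they form a chain of size $\kappa$ in $T$, contrary to (a). ⊣ 2.2

**2.3 Claim** $U$ is $\theta$-distributive for every $\theta\in\Theta$.

**Proof:** Let $\langle D_j:j<\theta\rangle$ be dense open sets and let $u\in U$. By normality we may assume that $\varepsilon=\operatorname{dom}u$ is at least $\theta^+$.

For $\gamma<\kappa$ define a function $F(\gamma):U_\gamma\to U$. If $y\in\bigcap_{j<\theta}D_j$, it sends $y$ to itself. Otherwise it sends $y$ to an extension of $y$ in $D_j$, where $j$ is least with $y\notin D_j$. Then $F(\gamma)\in H(\kappa)$. Let $E$ be a club of ordinals above $\varepsilon$ such that the range of $F(\gamma)$ is contained in $U(\beta)$ whenever $\gamma<\beta\in E$. Take $p$ as in (d), and put $x=\operatorname{dom}p$ and $\delta=\sup x$.

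The set $\lim x$ has size at most $\theta$. So there is $i<\theta^+$ which differs from $d_\alpha(\varepsilon)$ for all $\alpha\in S\cap\lim x$. Put
$$y=(u^\frown\langle i\rangle)*\min x.$$
This is a node of $U$. Let $\langle y_\gamma:\gamma\in x\rangle$ be the sequence defined above from $y$ and $p$, and let $y_\delta=b(y,p)$.

We check by induction that $y_\gamma\in U_\gamma$ for all $\gamma\in x\cup\{\delta\}$. The step from $\gamma$ to $\gamma'$ follows from 2.1. Let $\alpha\in\lim x$. All proper restrictions of $y_\alpha$ are in $U$, by the induction hypothesis. If $\operatorname{cf}\alpha<\chi$, then (i) applies. Otherwise, $y_\alpha=b(y,p\restriction\alpha)$ by $(*)$, and $p\restriction\alpha\in\mathcal P_\alpha$ because $p$ is listed. Also $y_\alpha(\varepsilon)=i\ne d_\alpha(\varepsilon)$. So (iii) applies.

Let $\langle\gamma_j:j<\theta\rangle$ enumerate increasingly the $\gamma\in x$ with $p(\gamma)=F(\gamma)$. We show by induction on $j$ that $y_{\gamma_j'}\in D_j$. By the induction hypothesis and openness, $y_{\gamma_j}\in D_k$ for all $k<j$. Therefore $z=F(\gamma_j)(y_{\gamma_j})$ belongs to $D_j$: either $y_{\gamma_j}$ is already in $D_j$, or $j$ is the least index which it misses. Since $\gamma_j'\in E$, we have $z\in U(\gamma_j')$. So $y_{\gamma_j'}=z*\gamma_j'\in D_j$.

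Thus $y_\delta$ extends $u$ and belongs to every $D_j$. ⊣ 2.3, 2

We turn to the prediction principle, beginning with the domains of the plans. At successors of regular cardinals, coherent ladders are supplied by Shelah's partial squares [Sh 351]. The following argument makes no assumption on the nature of $\kappa$ or on cardinal arithmetic.

**3. Theorem** Suppose that $\theta$ is an infinite regular cardinal and $\theta^+<\kappa$. Then there is $\overline{\mathcal X}=\langle\mathcal X_\alpha:\alpha<\kappa\rangle$ such that

(i) $\mathcal X_\alpha$ is a family of fewer than $\kappa$ subsets of $\alpha$;

(ii) every club of $\kappa$ contains a ladder of order type $\theta$ which is listed by $\overline{\mathcal X}$.

**Proof:** For each limit $\beta<\kappa$ fix an increasing cofinal map $c_\beta:\operatorname{cf}\beta\to\beta$. Given $\alpha<\kappa$, a club $C\subseteq\kappa$ and $\iota<\theta^+$, let $Y(\alpha,C,\iota)$ be the smallest set $Y$ which has $\alpha$ as a member and satisfies

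$$\text{if }\beta\in Y\text{ is a limit and }i<\min\{\iota,\operatorname{cf}\beta\},\text{ then }\sup(C\cap c_\beta(i))\in Y.\tag{$**$}$$

Let $\overline{\mathcal X}(C)$ be the sequence whose term at $\alpha$ is
$$\mathcal X_\alpha(C)=\{Y(\alpha,C,\iota)\cap[\varepsilon,\alpha):\iota<\theta^+,\ \varepsilon<\alpha\}.$$
Each $\overline{\mathcal X}(C)$ satisfies (i). Suppose that none satisfies (ii).

Define a decreasing sequence of clubs $\langle E_\xi:\xi<\theta^+\rangle$. Start with $E_0=\kappa$ and take intersections at limits. Choose $E_{\xi+1}\subseteq\operatorname{acc}E_\xi$ so that it contains no ladder of order type $\theta$ listed by $\overline{\mathcal X}(E_\xi)$. As $\theta^+<\kappa$, the set $E=\bigcap_{\xi<\theta^+}E_\xi$ is a club.

Let $x$ consist of the first $\theta$ elements of $E$. Put $\varepsilon=\min x$ and $\bar x=x\cup\{\sup x\}$. So $x$ is a ladder, and $\bar x$ is an initial segment of $E$. We shall find $\xi$ such that $x$ is listed by $\overline{\mathcal X}(E_\xi)$. Since $x\subseteq E_{\xi+1}$, this will be a contradiction.

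**3.1 Fact** If $\gamma\in x$, then $\operatorname{cf}\gamma'=\theta^+$.

Indeed, let $\beta_\xi=\min(E_\xi\setminus(\gamma+1))$, so that $\beta_\xi\le\gamma'$. Since $\beta_\xi\notin\operatorname{acc}E_\xi$, we have $\beta_\xi<\beta_{\xi+1}$. The supremum of the $\beta_\xi$ belongs to every $E_\xi$ and lies in $(\gamma,\gamma']$. So it equals $\gamma'$. ⊣ 3.1

**3.2 Fact** If $\varepsilon\le\eta<\kappa$, then for all large enough $\xi<\theta^+$,
$$\sup(E_\xi\cap\eta)=\max(E\cap(\eta+1)).$$

If $\eta\in E$, then $\eta\in\operatorname{acc}E_\xi$ for every $\xi$, and both sides equal $\eta$. Suppose $\eta\notin E$, so that $\eta>\varepsilon$. The left side is a non-increasing function of $\xi$, so it is eventually constant, with value $\sigma\le\eta$. Each $E_\xi$ is closed and meets $\eta$. Hence $\sigma\in E_\xi$ for all large $\xi$, and so $\sigma\in E$. Finally, $\sigma$ is at least as large as every member of $E\cap\eta$. ⊣ 3.2

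We now choose two parameters, in this order. First, by 3.1 and $|x|=\theta$, choose $\iota$ with $\theta\le\iota<\theta^+$ so that for every $\gamma\in x$ there is $i<\iota$ with $c_{\gamma'}(i)\ge\gamma$. The members of $\lim x$ have cofinality at most $\theta$. Therefore:

$$\text{if }\gamma<\beta\text{ are in }\bar x,\text{ then }c_\beta(i)\ge\gamma\text{ for some }i<\min\{\iota,\operatorname{cf}\beta\}.\tag{$\dagger$}$$

Second, there are at most $\theta$ ordinals $\eta\ge\varepsilon$ of the form $c_\beta(i)$ with $\beta\in\bar x$ and $i<\min\{\iota,\operatorname{cf}\beta\}$. Choose $\xi<\theta^+$ so that the equality of 3.2 holds for all of them.

**3.3 Claim** For every $\alpha\in\bar x$, we have $Y(\alpha,E_\xi,\iota)\setminus\varepsilon=\bar x\cap(\alpha+1)$.

**Proof:** Write $Y=Y(\alpha,E_\xi,\iota)$. The operation in $(**)$ always produces an ordinal smaller than $\beta$. When $\beta\in\bar x$, it produces either an ordinal below $\varepsilon$ or, by the choice of $\xi$, a member of $\bar x$. So the set $[0,\varepsilon)\cup(\bar x\cap(\alpha+1))$ is closed under the operation, and it contains $Y$. This proves one inclusion.

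For the other, let $\gamma\in\bar x\cap(\alpha+1)$, and let $\beta$ be the least member of $Y\setminus\gamma$. By the first inclusion, $\beta\in\bar x$. If $\beta>\gamma$, take $i$ as in $(\dagger)$. Then
$$\sup(E_\xi\cap c_\beta(i))=\max\bigl(E\cap(c_\beta(i)+1)\bigr)$$
is a member of $Y$ in $[\gamma,\beta)$, against the minimality of $\beta$. So $\gamma=\beta\in Y$. ⊣ 3.3

By 3.3, for every $\alpha\in\lim x$,
$$x\cap\alpha=Y(\alpha,E_\xi,\iota)\cap[\varepsilon,\alpha)\in\mathcal X_\alpha(E_\xi).$$
So $x$ is listed by $\overline{\mathcal X}(E_\xi)$, which is the desired contradiction. ⊣ 3

Next we attach guesses to these ladders. Each guess will depend only on two consecutive points, so that coherence is preserved.

**4. Theorem** Suppose that $\lambda$ is singular, $\kappa=\lambda^+=2^\lambda$, $\theta$ is regular and $\operatorname{cf}\lambda<\theta<\lambda$. Let $\overline{\mathcal X}$ be as in Theorem 3. Then there is $g:\kappa\times\kappa\to H(\kappa)$ with the following property. For every $F:\kappa\to H(\kappa)$ and every club $E\subseteq\kappa$, there is a ladder $x\subseteq E$ of order type $\theta$, listed by $\overline{\mathcal X}$, such that $g(\gamma,\gamma')=F(\gamma)$ for $\theta$ many $\gamma\in x$.

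**Proof:** Since $2^\lambda=\kappa$, we can enumerate all functions from $\lambda$ to $H(\kappa)$ as $\langle s_a:a<\kappa\rangle$. For $0<\beta<\kappa$, let $\langle s^\beta_i:i<\lambda\rangle$ enumerate $\{s_a:a<\beta\}$, with repetitions allowed.

Suppose that there is no such $g$. By induction on $\zeta<\lambda$ we define a candidate $g_\zeta$ and a counterexample $(F_\zeta,E_\zeta)$ to it. For $\gamma<\beta<\kappa$, let $i_\zeta(\gamma,\beta)$ be the least $i<\lambda$ such that
$$s^\beta_i(\xi)=F_\xi(\gamma)\quad\text{for all }\xi<\zeta,$$
or $0$ if there is no such $i$. Put
$$g_\zeta(\gamma,\beta)=s^\beta_{i_\zeta(\gamma,\beta)}(\zeta),$$
and let $g_\zeta$ be $\emptyset$ at all other pairs. Then choose $F_\zeta$ and $E_\zeta$ for which $g_\zeta$ fails.

Let $E\subseteq\bigcap_{\zeta<\lambda}E_\zeta$ be a club such that, whenever $\gamma<\beta\in E$, the sequence $\langle F_\zeta(\gamma):\zeta<\lambda\rangle$ is $s_a$ for some $a<\beta$. By Theorem 3, take a ladder $x\subseteq E$ of order type $\theta$ listed by $\overline{\mathcal X}$. For $\gamma\in x$ choose $i(\gamma)<\lambda$ with $s^{\gamma'}_{i(\gamma)}=\langle F_\zeta(\gamma):\zeta<\lambda\rangle$, and put
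$$W_\gamma=\{\zeta<\lambda:g_\zeta(\gamma,\gamma')\ne F_\zeta(\gamma)\}.$$

**4.1 Fact** $|W_\gamma|\le|i(\gamma)+1|$ for every $\gamma\in x$.

The index $i(\gamma)$ meets the requirement in the definition of $i_\zeta(\gamma,\gamma')$ for every $\zeta$, and the requirement becomes stronger as $\zeta$ grows. So $\zeta\mapsto i_\zeta(\gamma,\gamma')$ is non-decreasing and bounded by $i(\gamma)$. If $\zeta\in W_\gamma$, then the index used at stage $\zeta$ fails the requirement at stage $\zeta+1$. Hence this map is one-to-one on $W_\gamma$. ⊣ 4.1

As $\theta$ is regular and larger than $\operatorname{cf}\lambda$, there are an infinite cardinal $\mu<\lambda$ and a set $z\subseteq x$ of size $\theta$ with $i(\gamma)<\mu$ for all $\gamma\in z$. By 4.1, the set $\bigcup_{\gamma\in z}W_\gamma$ has size at most $\theta\cdot\mu<\lambda$. Pick $\zeta<\lambda$ outside it. Then $g_\zeta(\gamma,\gamma')=F_\zeta(\gamma)$ for all $\gamma\in z$, and $x\subseteq E_\zeta$. This contradicts the choice of $(F_\zeta,E_\zeta)$. ⊣ 4

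**5. Corollary** Suppose that $\lambda$ is singular and $2^\lambda=\lambda^+$. If there is a $\lambda^+$-Aronszajn tree, then there is a normal $\lambda$-distributive $\lambda^+$-Aronszajn tree.

Moreover, the new tree can be chosen to contain a copy of any given $\lambda^+$-Aronszajn tree, and to be $\chi$-complete for any given infinite regular $\chi$ with $\lambda^{<\chi}=\lambda$. Under GCH one may take $\chi=\operatorname{cf}\lambda$.

**Proof:** Put $\kappa=\lambda^+$, and fix $\chi$ as in the statement; $\chi=\aleph_0$ is always possible. By König's theorem, $\chi\le\operatorname{cf}\lambda$. Shelah proved in [Sh 922] that $2^\lambda=\lambda^+$ implies $\diamondsuit(S')$ for every stationary $S'\subseteq\{\alpha<\lambda^+:\operatorname{cf}\alpha\ne\operatorname{cf}\lambda\}$. Applying this to the ordinals of cofinality $(\operatorname{cf}\lambda)^+$ gives condition (b) of Theorem 2.

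Let $\Theta$ be the set of regular $\theta$ with $\operatorname{cf}\lambda<\theta<\lambda$. For $\theta\in\Theta$, take $\overline{\mathcal X}^\theta$ from Theorem 3 and $g^\theta$ from Theorem 4. For a ladder $x$, let $p^\theta_x$ be the plan with domain $x$ given by $p^\theta_x(\gamma)=g^\theta(\gamma,\gamma')$. Put
$$\mathcal P_\alpha=\{p^\theta_x:\theta\in\Theta,\ x\in\mathcal X^\theta_\alpha,\ x\text{ is a ladder with supremum }\alpha\}.$$
Then $|\mathcal P_\alpha|\le\lambda$, so (c) holds. For $\alpha\in\lim x$ we have $p^\theta_x\restriction\alpha=p^\theta_{x\cap\alpha}$. So $p^\theta_x$ is listed by $\overline{\mathcal P}$ whenever $x$ is listed by $\overline{\mathcal X}^\theta$, and Theorem 4 gives (d).

Let $U$ be the tree of Theorem 2. Since $\Theta$ is unbounded in $\lambda$, any intersection of fewer than $\lambda$ dense open subsets of $U$ is dense and open. Given $\lambda$ dense open sets, divide them into $\operatorname{cf}\lambda$ groups, each of size less than $\lambda$. Intersect each group, and then intersect the $\operatorname{cf}\lambda$ resulting sets. The outcome is dense, so $U$ is $\lambda$-distributive. ⊣ 5

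**6. Remark** (1) Corollary 5 proves Conjecture 3 of [BR1]. It contains the existence theorem of [BdSh] and both cases of Theorem A of [BR1], since each of the square principles assumed there yields a $\lambda^+$-Aronszajn tree.

(2) Theorem 2 also applies when $\kappa$ is strongly inaccessible and not weakly compact, provided that $\diamondsuit(\kappa)$ holds. Take $\chi=\aleph_0$, let $\Theta$ consist of all infinite regular cardinals below $\kappa$, and let $\mathcal P_\alpha$ consist of all plans with values in $V_\alpha$ whose domain has supremum $\alpha$. To verify (d), shrink $E$ so that $F(\gamma)\in V_\beta$ whenever $\gamma<\beta\in E$, and restrict $F$ to the first $\theta$ elements of $E$. The resulting $\kappa$-Aronszajn tree is $\theta$-distributive for all $\theta<\kappa$.

**7. Problem** (1) Can the assumption $2^\lambda=\lambda^+$ be dropped from Corollary 5? Theorem 3 does not use it, but Theorem 4 and the diamond in Theorem 2 do.

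(2) Can $\diamondsuit(\kappa)$ be dropped from Remark 6(2)?

**References**

[BdSh] S. Ben-David and S. Shelah, *Nonspecial Aronszajn trees on $\aleph_{\omega+1}$*, **Israel J. Math.** 53 (1986), 93–96.

[BR1] A. M. Brodsky and A. Rinot, *Distributive Aronszajn trees*, **Fund. Math.** 245 (2019), 217–291; arXiv:1707.05048.

[BR2] A. M. Brodsky and A. Rinot, *A microscopic approach to Souslin-tree construction, Part II*, **Ann. Pure Appl. Logic** 172 (2021), 102904; arXiv:2003.08146.

[J] R. B. Jensen, *The fine structure of the constructible hierarchy*, **Ann. Math. Logic** 4 (1972), 229–308.

[KjSh] M. Kojman and S. Shelah, *$\mu$-complete Souslin trees on $\mu^+$*, **Arch. Math. Logic** 32 (1993), 195–201.

[MgSh] M. Magidor and S. Shelah, *The tree property at successors of singular cardinals*, **Arch. Math. Logic** 35 (1996), 385–404.

[Sh-g] S. Shelah, **Cardinal Arithmetic**, Oxford University Press, 1994.

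[Sh 351] S. Shelah, *Reflecting stationary sets and successors of singular cardinals*, **Arch. Math. Logic** 31 (1991), 25–53.

[Sh 922] S. Shelah, *Diamonds*, **Proc. Amer. Math. Soc.** 138 (2010), 2151–2161.

[T] S. Todorčević, *Partitioning pairs of countable ordinals*, **Acta Math.** 159 (1987), 261–294.
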